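# Ring Exchanges and the Lindemann Criterion for Dense Vortex Lattices with Point Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a pinned flux line lattice is usually estimated from a Lindemann criterion that, in the dense limit, does not depend on the penetration depth $\lambda$. We test this criterion rigorously in the biaxial elastic model with dispersive tilt modulus and nonlinear Gaussian pinning. It is sufficient for glide dislocation loops of any shape and of any size up to $\lambda$, including $\lambda=\infty$. It is not sufficient for stability against all defects. Ring exchanges of flux lines acquire negative energy at typical locations once the disorder strength exceeds a threshold of order $[\ln(\lambda/l)]^{-3/2}$, where $l$ is the line spacing. We prove matching upper and lower bounds for this threshold.

## I. Introduction

Weak point disorder is believed to turn the flux line (FL) lattice of a type-II superconductor into a Bragg glass, a pinned phase without large dislocation loops [1,2]. Kierfeld [3] located the boundary of this phase using a criterion due to Kierfeld, Nattermann and Hwa [4]. In the dense limit it takes two forms, which he showed to be equivalent under random manifold scaling:

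$$R_l>c_L^{-5}\lambda_c\qquad\text{or}\qquad u_*^2<c_L^2l^2 .\tag{1}$$

Here $R_l$ is the positional correlation length, $u_*$ the relative displacement of neighbouring FLs, and $c_L$ the Lindemann number.

Related criteria underlie the phase diagrams of Refs. [5–7]. Fisher [8] gave a scaling argument that a single large loop costs energy even after its shape has been optimized. Kierfeld and Vinokur [9] recovered a Lindemann criterion from an effective random stress model. Both analyses use non-dispersive elasticity. Between $l$ and $\lambda_c$, however, the tilt modulus is strongly dispersive and the lattice is at its upper critical dimension [10,11]. For $\lambda\to\infty$, Ref. [4] predicted that large loops proliferate. All these arguments are approximate, and the rigorous results of Ref. [12] concern manifolds without defects.

We consider two kinds of defects. A *glide loop* is a dislocation loop in the plane spanned by its Burgers vector and the field, to which such loops are confined [13]. A *ring* is a closed chain of FLs, each of which moves to the site of its successor between two adjacent layers. Along a straight stretch, a ring is a pair of opposite screw dislocations at distance $l$.

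Let $F$ be the free energy of a defect relative to the defect-free lattice in the same sample, and let $E$ be its value without disorder. Put $\Lambda=\lambda_c/l\in[1,\infty]$, and let $\Delta$ be the dimensionless variance of the pinning force. For the model and units of Sec. II we prove three statements.

**(A)** If $R\ge3$ and $\Delta(\ln R)^{3/2}\le c$, then at any temperature all rings in a given $R\times R$ square have $F\ge E/2$, with probability at least $1-Ce^{-c/\Delta}$.

**(B)** Let $T=0$ and $\Lambda\ge R_e:=\exp(C_0\Delta^{-2/3})$, with $C_0$ a large constant. Then a given $R_e\times R_e$ square is enclosed by a ring of length at most $CR_e$ with $F\le-R_e$. The probability of this tends to one as $\Delta\to0$, uniformly in $\Lambda$ and in all sufficiently large samples.

**(C)** Fix a $\rho\times\rho^2$ rectangle in a glide plane, with $\rho\le\Lambda$ a power of two, and a point in it. If $\Delta\le c$, then at any temperature all glide loops in the rectangle through that point have $F\ge E/2$, with probability at least $1-Ce^{-c/\Delta}$. The constants do not depend on $\rho$ or $\Lambda$.

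Statement (C) establishes a Lindemann criterion for glide loops. Statements (A) and (B) show that, for rings of size up to $\lambda_c$, it must be replaced by

$$\Delta\,(\ln\Lambda)^{3/2}\lesssim1 .\tag{2}$$

The mechanism is that a ring encloses a two-dimensional random field, as in the Imry–Ma argument [14]. The exponent comes from the work of Leighton and Shor [15] and Ding and Wirth [16], whose construction by triangles we adapt. The closest physical precedent we know is the logarithmically correlated potential that a pinned lattice exerts on pancake defects [17]. Thermal proliferation of defect lines [18] and disorder-induced decoupling [19] are related phenomena.

Section II bounds the pinned lattice by the Larkin model. Section III proves (A)–(C), and Sec. IV gives the consequences for the phase diagram.

## II. Positional Correlation Length

### A. Elastic Energy and Defects

We measure transverse lengths in units of $l$, longitudinal lengths in units of $L^*=\varepsilon l$ with $\varepsilon=\lambda_{ab}/\lambda_c$, and energies in units of $c_{66}l^2L^*$. The FL lattice is represented by a square mesh with sites $p=(x,y,z)\in\mathbb Z^3$.

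The components $u_x,u_y$ sit on the $x$- and $y$-bonds. The differences $D_x,D_y,D_z$ then have symbols $iK_x,iK_y,iq$, where $K_a=2\sin(k_a/2)$ and $q=2\sin(k_z/2)$. We write $D=(D_x,D_y)$. Unlabelled norms and scalar products are those of $\ell^2$. The elastic Hamiltonian is

$$\begin{aligned}\mathcal H_{el}={}&\tfrac12\|D_yu_x+D_xu_y-n\|^2+\tfrac12\|D_xu_x-D_yu_y\|^2+\tfrac12(D\!\cdot\!u,\,c_{11}D\!\cdot\!u)\\&+\tfrac12\big(D_zu+w,\,c_{44}(D_zu+w)\big)+E_c|\gamma| .\end{aligned}\tag{3}$$

The integer fields $n,w$ describe a defect line $\gamma$ with core energy $E_c>0$ per unit length. The moduli are

$$c_{44}=a_1+\frac{a_2}{\Lambda^{-2}+K^2+q^2},\qquad c_{11}(k)\ge a_3 ,\tag{4}$$

with fixed $a_i>0$. The Josephson and bulk contributions used in Ref. [3] correspond to $a_1=4$ and $a_2=16\pi$.

Throughout, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on the $a_i$, on $E_c$, and on the set of pinning harmonics introduced below.

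Without defects, $\mathcal H_{el}=\frac12(u,Au)$. The matrix $A(k)$ has eigenvalues $A_T=K^2+c_{44}q^2$ and $A_L=A_T+c_{11}K^2$. Define

$$\nu=\min(|q|^{1/2},\Lambda|q|),\qquad |k|_*=|K|+\nu .$$

For $|K|\le2\nu$, Eq. (4) gives $c_{44}q^2\gtrsim\nu^2$. Hence

$$A\gtrsim|k|_*^2,\qquad \operatorname{vol}\{|k|_*\le y\}\lesssim y^3\max(y,\Lambda^{-1}).\tag{5}$$

With a defect, $\mathcal H_{el}=E+\frac12(u-\theta,A(u-\theta))$, where $\theta$ is the displacement field of the defect in the pure lattice.

*Rings.* Here $n=0$, and $w=(D_yh,-D_xh)$ in one gap between layers. The function $h=1_S$ is the indicator of a finite simply connected set of plaquettes, and $\gamma=\partial S$. Minimizing (3) gives a linear map $h\mapsto\theta[h]$:

$$\hat\theta=m\hat h,\qquad m=\frac{q\,(-K_y,K_x)}{K^2/c_{44}+q^2},\qquad E-E_c|\gamma|=\frac12\int_k\frac{K^2|\hat w|^2}{K^2/c_{44}+q^2}.\tag{6}$$

The denominator is $\asymp K^2(\Lambda^{-2}+K^2)+q^2$. Integration over $k_z$ yields

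$$E\asymp|\gamma|,\qquad \|\theta[h]\|^2\asymp\int_K\frac{|K|}{\Lambda^{-1}+|K|}\,|\hat h|^2 .\tag{7}$$

Thus a ring costs its perimeter, while below the scale $\Lambda$ the squared norm of its displacement field is of the order of its area. Since the minimal elastic energy is nonnegative and $\int dk_z\,c_{44}\lesssim1/|K|$, we also have

$$(\theta,A\theta)\le(w,c_{44}w)\lesssim\|h\|\,\|Dh\| .\tag{8}$$

*Glide loops.* Here $w=0$ and $n=\pm1_S$, where $S$ lies in a plane $y=\text{const}$ and has connected boundary $\gamma$. Minimizing (3) gives $|\hat\theta|\le|K||\hat n|/A_T$ and

$$E-E_c|\gamma|=\frac12\int_k|\hat n|^2\left[\frac{c_{44}q^2}{A_T}+\frac{4c_{11}K_x^2K_y^2}{A_TA_L}\right].$$

Put $\omega=|K_x|+\nu$ and consider $\omega/8\le|K_y|\le\omega/4$. If $|K_x|\le\nu$ or $c_{44}q^2\ge K^2$, the first term in brackets is $\gtrsim1$. Otherwise $|K_x|\asymp|K_y|$ and $A_T\le2K^2$, so the second term is $\gtrsim1$. Moreover, $\int dk_y\,K^2/A_T^2\lesssim1/\omega$ by (5). Therefore

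$$E\gtrsim|\gamma|+\int\omega|\hat n|^2,\qquad\|\theta\|^2\lesssim\int|\hat n|^2/\omega ,\tag{9}$$

with integrals over $(k_x,k_z)$. By linearity, the second bound also holds for differences of slip fields.

### B. Larkin Bound

We use the periodic pinning potential of Bragg glass theory [2] in a finite but arbitrarily large sample $\mathcal D$:

$$V(u)=\sum_{p\in\mathcal D}V_p(u_p),\qquad V_p(u)=\sum_G\sigma_G\big(Z_{pG}\cos G\!\cdot\!u+Z'_{pG}\sin G\!\cdot\!u\big).\tag{10}$$

The $Z,Z'$ are independent standard Gaussians, and $\mathbb E$ denotes their average. The vector $G$ runs over a fixed finite subset of $2\pi\mathbb Z^2$, and $\sum_G\sigma_G^2G_aG_b=\Delta\delta_{ab}$.

Substituting $u=\phi+\theta$, as in the statistical tilt symmetry [20], gives exactly

$$F=E+W(\theta)-W(0),\qquad W(\theta)=-T\ln\big\langle e^{-V(\phi+\theta)/T}\big\rangle_0 .\tag{11}$$

Here $\langle\cdot\rangle_0$ is Gaussian with covariance $TA^{-1}$. At $T=0$ we have $W(\theta)=\min_\phi[\frac12(\phi,A\phi)+V(\phi+\theta)]$.

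The pinning force is $f^\theta=-\partial W/\partial\theta$, and the ground state is $u^\theta=\theta+A^{-1}f^\theta$. For a fixed field $\psi$, the bare force $g^\psi_p=-\nabla V_p(\psi_p)$ is Gaussian white noise of variance $\Delta$ on $\mathcal D$.

We claim that, for all fixed $\theta,\psi,s$ and real $\beta$,

$$\mathbb E\,e^{\beta(f^\theta,s)}\le e^{\beta^2\Delta\|s\|^2/2},\tag{12}$$

$$\mathbb E\,e^{\beta(f^\theta-g^\psi,s)-\beta^2v/2}\le1,\qquad v=\sum_{p,G}\sigma_G^2(G\!\cdot\!s_p)^2\,\big|\langle e^{iG\cdot u_p}\rangle-e^{iG\cdot\psi_p}\big|^2 .\tag{13}$$

The proof is a Gaussian change of variables of the type studied in Ref. [21]. Let $T>0$ and collect all disorder variables in a vector $Z$. Then $W$ is a smooth concave function of $Z$. For an antisymmetric matrix $\Omega$ and a constant vector $d$, put

$$\Xi=\Omega(\nabla_ZW-d),\qquad\Phi(Z)=Z-\Xi(Z).$$

The map $\Phi$ is injective. Indeed, $\Phi(Z_1)=\Phi(Z_2)$ means $Z_1-Z_2=\Omega\bar H(Z_1-Z_2)$, where $\bar H\le0$ is the Hessian of $W$ averaged over the segment from $Z_2$ to $Z_1$. By antisymmetry, $(Z_1-Z_2,\bar H(Z_1-Z_2))=0$. Hence $\bar H(Z_1-Z_2)=0$, and so $Z_1=Z_2$.

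With $H$ the Hessian at $Z$, the Jacobian of $\Phi$ is $\det(1+|H|^{1/2}\Omega|H|^{1/2})$. This is at least one, because the added matrix is antisymmetric. Changing variables in the Gaussian integral therefore gives

$$\mathbb E\exp\big[(Z,\Xi)-|\Xi|^2/2\big]\le1 .$$

Now let $\Omega$ act on each pair $(Z_{pG},Z'_{pG})$ as $\beta(G\cdot s_p)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The corresponding components of $\nabla_ZW$ are $\sigma_G(\langle\cos G\cdot u_p\rangle,\langle\sin G\cdot u_p\rangle)$. Taking $d=0$ gives (12). Taking $d=\sigma_G(\cos G\cdot\psi_p,\sin G\cdot\psi_p)$ gives (13).

Gradients of convergent concave functions converge almost everywhere, so Fatou's lemma extends both bounds to $T=0$.

By Jensen's inequality, the exponents in these bounds may be averaged over $\theta$ along a segment. In particular,

$$\mathbb E\,e^{\beta[W(\theta)-W(\theta')]}\le e^{\beta^2\Delta\|\theta-\theta'\|^2/2}.\tag{14}$$

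It also follows that $\mathbb Ef^\theta=0$ and that $\mathbb EW(\theta)$ does not depend on $\theta$.

We need two standard consequences of such estimates.

First, let $L$ be an operator with norm at most $b_0$ and Hilbert–Schmidt norm $\|L\|_{HS}$. Linearizing $\|Lf^\theta\|^2$ by a Gaussian integral and applying (12) gives [22]

$$\mathbb E\exp\frac{\|Lf^\theta\|^2}{4\Delta b_0^2}\le\det\Big(1-\frac{LL^{T}}{2b_0^2}\Big)^{-1/2}\le\exp\frac{\|L\|_{HS}^2}{2b_0^2}.\tag{15}$$

Second, we use Talagrand's comparison theorem with its tail bound [23]. Let $X_a$ and $Y_a$ be finite families with $X_0=Y_0=0$, where $Y$ is centred Gaussian. Suppose that $\mathbb Ee^{\beta(X_a-X_b)}\le\mathbb Ee^{\beta(Y_a-Y_b)}$ for all $a,b,\beta$. Then, with probability at least $1-2e^{-t^2}$,

$$\max_a|X_a|\le C\Big[\mathbb E\max_a|Y_a|+t\max_a(\mathbb EY_a^2)^{1/2}\Big].\tag{16}$$

Free energy differences in the random field Ising model were treated in this way by Ding and Zhuang [24].

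### C. Positional Correlation Length $R_l$

In the defect-free lattice, a Gaussian shift gives

$$\langle e^{(\eta,u)}\rangle=\exp\Big\{\tfrac T2(\eta,A^{-1}\eta)-\big[W(TA^{-1}\eta)-W(0)\big]/T\Big\}.$$

By (14), the disorder-averaged covariance of $u$ is therefore at most $TA^{-1}+\Delta A^{-2}$, its value in the Larkin model [25]. At $T=0$ the same follows from (12). Using (5), the relative displacement at transverse distance $R\ge1$ obeys

$$u^2(R)\lesssim T+\Delta\,(\ln2R+R/\Lambda).\tag{17}$$

The length $R_l$ is defined by $u(R_l)=1$. If $T$, $\Delta$ and $\Delta\ln\Lambda$ are small, then

$$u_*^2\lesssim T+\Delta,\qquad R_l\gtrsim\Lambda/\Delta .\tag{18}$$

## III. Lindemann Criterion

### A. Rings below the Threshold

Ding and Wirth [16, Prop. 2.2] show the following for independent standard Gaussians $\zeta_p$. The maximum of $\sum_{p\in S}\zeta_p/|\partial S|$, over simply connected subsets $S$ of a square of side $R$, exceeds $C(\ln R)^{3/4}+t$ with probability at most $e^{-t^2/2}$.

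By (7) and (14), we may apply (16) to

$$X_S=W(\theta[1_S])-W(0),\qquad Y_S=C\sqrt\Delta\sum_{p\in S}\zeta_p .$$

Rings with $\ell\le|\gamma|<2\ell$ have area $\lesssim\ell^2$. With probability at least $1-2e^{-t^2}$, all of them satisfy

$$|X_S|\lesssim\sqrt\Delta\,\ell\,\big[(\ln R)^{3/4}+t\big].$$

Under the hypothesis of (A), and with $t=c/\sqrt\Delta$, this is below $E/2$. There are $\lesssim\ln R\lesssim\Delta^{-2/3}$ dyadic values of $\ell$, so a union bound proves (A).

### B. Rings above the Threshold

We now set $T=0$ and

$$R=R_e,\qquad J=\ln R=C_0\Delta^{-2/3},\qquad\alpha=J^{-1/2}.$$

The notation $o(1)$ refers to $\Delta\to0$. Note that $\Delta J\ln J=o(1)$. An event is called *likely* if it fails with probability $o(1/J)$.

We build a ring around $S=\{0\le x<R,\ -R\le y\le\chi(x)\}$, starting from $\chi=0$. Let $M$ be a large even integer, fixed below. We descend through the scales $r=RM^{-i}$ with

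$$R^{0.99}\le r\le R/J^3 .$$

There are $\asymp J$ such scales, and at most $J$.

At scale $r$, divide $[0,R)$ into $N=R/r$ intervals. The current $\chi$ is linear on each. Over each interval erect a tent, with slopes $\pm\alpha$ relative to $\chi$. It covers a set $S_i$ of $\asymp\alpha r^2$ plaquettes. We will add some of these tents to $S$, and we denote the indicator of their union by $h$.

The slopes added at different scales are orthogonal in $L^2(dx)$. The mean square slope of $\chi$ thus stays below $J\alpha^2=1$, and every ring that can arise has length $\lesssim R$. Consequently,

$$\|Dh\|_1\lesssim R,\qquad\|h\|^2\lesssim\mathcal A:=N\alpha r^2 .$$

Before scale $r$ there are at most $2^{2N/M}$ possible sets $S$. There are at most $4^N$ pairs $(S,h)$. For each pair put $s=\theta[h]$ and $\theta_t=\theta[1_S]+ts$. Then $\|\theta_t\|\lesssim R$ and

$$W(\theta_0)-W(\theta_1)=\int_0^1(f^{\theta_t},s)\,dt .\tag{19}$$

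The ground state changes whenever the ring does, so $f^{\theta_t}$ is not Gaussian. The first three steps show that a single reference field $\psi$ approximates all these ground states where $s$ carries its weight.

**Step 1: Localizing $s$.** Multiply $m$ by a smooth cutoff that equals one for

$$1/(rJ)\le(K^4+q^2)^{1/4}\le J/r$$

and vanishes when either limit is passed by a factor of two. By (6), the discarded part of $s$ has squared norm

$$\lesssim\int_K|\hat h|^2\Big[1_{|K|\le1/(rJ)}+\min(1,r^2K^2/J^2)\Big]\lesssim\frac{\alpha\mathcal A}{J}+\frac{rR}{J}=o(\mathcal A).$$

For the first term, we used that $h$ has density $\lesssim\alpha/J$ in every square of side $rJ$. For the second, we used $\|h(\cdot+a)-h\|^2\lesssim|a|\,\|Dh\|_1$, averaged over $|a|\le r/J$.

The remaining symbol is $\lesssim rJ$ on a set of volume $\lesssim(J/r)^4$. Each transverse derivative costs a factor $\lesssim rJ$, and each longitudinal derivative a factor $\lesssim(rJ)^2$. Its kernel is therefore $\lesssim J^5r^{-3}$ and decays faster than any power beyond the lengths $rJ$ and $(rJ)^2$.

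Truncate this kernel at transverse distance $\rho_1=rJ^2$ and height $\rho_1^2$. By Young's inequality, the additional squared error is $o(\mathcal A)$. Convolving the truncated kernel with $h$ gives a field $s'$ with

$$\|s-s'\|^2=o(\mathcal A),\qquad\|s'\|^2\lesssim\mathcal A,\qquad|s'_p|\lesssim J^7/r .\tag{20}$$

Partition space into cells of size $\rho_1\times\rho_1\times\rho_1^2$. The support of $s'$ lies in $\lesssim N/J^2$ cells determined by $S$. All cells that can occur lie in a fixed box $\mathcal B$ with $\lesssim R^4$ sites.

**Step 2: The reference field.** Let $\rho_0=r/J^4$, and let $\Pi$ project on $|k|_*\le1/\rho_0$. Let $u^0$ be the defect-free ground state.

By (5) and (12), the difference of $\Pi u^0$ between two sites of one cell is sub-Gaussian, with variance parameter

$$\lesssim\Delta\int_{|k|_*\le1/\rho_0}\min(1,\rho_1^2|k|_*^2)\,|k|_*^{-4}\lesssim\Delta\ln J .$$

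By a union bound, it is likely that $\Pi u^0$ varies by at most $C(\Delta J\ln J)^{1/2}=o(1)$ in every cell of $\mathcal B$.

On each cell determined by $S$, let $\psi$ be the value of $\Pi u^0$ at a corner, reduced modulo $\mathbb Z^2$ and rounded to precision $1/J$. Elsewhere set $\psi=0$. For given $S$, this field belongs to a deterministic family of $e^{o(N)}$ fields.

**Step 3: Control of all ground states.** We show that it is likely that all pairs $(S,h)$ satisfy

$$\int_0^1dt\sum_p|s_p|^2\min\big(1,|u_p^{\theta_t}-\psi_p|^2\big)=o(\mathcal A),\tag{21}$$

with distances taken modulo $\mathbb Z^2$. By (20) we may replace $s$ by $s'$. By Step 2 we may then replace $\psi$ by $\Pi u^0$. Write

$$u^\theta-\Pi u^0=(1-\Pi)\theta+(1-\Pi)A^{-1}f^\theta+\Pi(u^\theta-u^0).$$

The first term contributes $\lesssim J^{14}R^2/r^2=o(\mathcal A)$.

For the second term, apply (15) to $L=|s'|(1-\Pi)A^{-1}$. By (5) and (20),

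$$\|L\|_{HS}^2\lesssim J\mathcal A,\qquad\|L\|^2\lesssim J^{14}\rho_0^4/r^2=r^2/J^2 .$$

Except with probability $4^Ne^{-3N}$, the contribution is $\lesssim\Delta(J\mathcal A+Nr^2/J^2)=o(\mathcal A)$ for all pairs.

For the third term, we use that $u^\theta$ nearly minimizes the defect-free energy. Let

$$\mathcal E(u)=\tfrac12(u,Au)+V(u)-W(0)\ge0 .$$

Then

$$\mathcal E(u^\theta)=W(\theta)-W(0)+(f^\theta,\theta)+\tfrac12(\theta,A\theta).$$

By (8), (12) and (14), it is likely that all pairs satisfy

$$\int_0^1\mathcal E(u^{\theta_t})\,dt\lesssim R\sqrt N+R^{3/2}\lesssim R^{3/2}.$$

Next let $(\pi,u)$ be one of the four functionals $\pm(\Pi u)_a(p)$, and put $\tau=R^{1.6}$. Completing the square gives

$$\max_u\big[\tau(\pi,u-u^0)-\mathcal E(u)\big]=\tfrac{\tau^2}2(\pi,A^{-1}\pi)-W(\tau A^{-1}\pi)+W(0)-\tau(\pi,u^0).$$

The left side is nonnegative. Its mean is $\frac12\tau^2(\pi,A^{-1}\pi)\lesssim\tau^2/\rho_0^2$. Let $U_p$ be its sum over the four functionals. Then every configuration $u$ obeys

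$$|\Pi(u-u^0)(p)|\lesssim[\mathcal E(u)+U_p]/\tau .$$

The mean of $\sum_{p\in\mathcal B}U_p/\tau$ is $\lesssim J^8R^{3.62}$. By Markov's inequality, this sum is likely to be below $R^{3.7}$. Since $\min(1,x^2)\le|x|$, the third term contributes

$$\lesssim\mathcal AR^{-0.1}+J^{14}R^{1.72}.$$

This is $o(\mathcal A)$ because $\mathcal A\ge\alpha R^{1.99}$, and (21) follows.

**Step 4: Choosing the tents.** For fixed $S$ and $\psi$, the variables $X_i=(g^\psi,\theta[1_{S_i}])$ are jointly Gaussian. The $S_i$ are disjoint and $r\ll\Lambda$. So, by (7), their covariance matrix has norm $\lesssim\Delta\alpha r^2$, and each variance is $\gtrsim\Delta\alpha r^2$ once $\mathcal D$ is large enough. Gaussian concentration gives

$$\sum_i\max(X_i,0)\ge cR\sqrt{\Delta\alpha},\tag{22}$$

except with probability $e^{-cN}$. Here $c$ does not depend on $M$. We fix $M$ so large that it is likely that (22) holds for all $2^{2N/M}e^{o(N)}$ choices of $(S,\psi)$ at once.

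Now take the actual $S$ and the field $\psi$ of Step 2, and add exactly the tents with $X_i>0$. Then $(g^\psi,s)\ge cR\sqrt{\Delta\alpha}$.

Apply (13), averaged over $t$, with $|\beta|=1/(c_1r\sqrt{\Delta\alpha})$ and a union bound over all $(S,h,\psi)$. It is likely that

$$\Big|\int_0^1(f^{\theta_t}-g^\psi,s)\,dt\Big|\le\frac{3N}{|\beta|}+\frac{|\beta|}2\int_0^1v\,dt .$$

For the actual $\psi$, Eq. (21) gives $\int_0^1v\,dt=o(\Delta\mathcal A)$. The right side is then $[3c_1+o(1)]R\sqrt{\Delta\alpha}$. Choosing $c_1$ small, we conclude from (19) that $W$ drops by at least $cR\sqrt{\Delta\alpha}$ at this scale.

With probability $1-o(1)$ this happens at all $\asymp J$ scales. By (14), the initial square has $W(\theta)-W(0)\le R$ with probability $1-o(1)$. The final ring has $E\lesssim R$, so

$$F\le CR-cR\sqrt\Delta\,J^{3/4}=(C-cC_0^{3/4})R .\tag{23}$$

For large $C_0$ this proves (B).

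### C. Glide Loops

Here the gain from each scale is of the same order as the elastic cost from that scale, apart from the factor $\sqrt\Delta$. The estimate must therefore lose no logarithm.

**The comparison process.** Let $\rho=2^{j_0}$. For $0\le j\le j_0$, partition the glide plane into nested blocks $Q$ of size $r\times r^2$, where $r=2^j$. The given rectangle is one block of level $j_0$. Let $n_j$ be the block average of $n$ at level $j$. Set $n_{j_0+1}=0$ and $d_jn=n_j-n_{j+1}$.

Averaging over translations within a block shows that, for any function $\varphi$ and $j<j_0$,

$$\|\varphi-\varphi_{j+1}\|^2\lesssim\int|\hat\varphi|^2\min(1,r^2K_x^2+r^4q^2).$$

Since $\rho\le\Lambda$, we also have

$$\sum_{j\le j_0}r^{-1}\min(1,r^2K_x^2+r^4q^2)\lesssim\omega .\tag{24}$$

Hence $\sum_{j<j_0}r^{-1}\|d_j\varphi\|^2\lesssim\int\omega|\hat\varphi|^2$. For the top block, direct integration gives $\int|\hat1_Q|^2/\omega\lesssim\rho^4$. By duality, every real $n$ supported in the rectangle satisfies

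$$\int|\hat n|^2/\omega\lesssim\sum_jr\|d_jn\|^2 .$$

By (9) and (14), we may thus apply (16) with the comparison process $C\sqrt\Delta\,Y$, where

$$Y(n)=\sum_Qr^2\,d_jn(Q)\,\zeta_Q\tag{25}$$

and the $\zeta_Q$ are independent standard Gaussians.

**The coefficients.** For a loop, put $a_Q=r^2|d_jn(Q)|$. For an edge $e$ between two blocks that are neighbours in the $x$-direction, let $\mu_j(e)$ be $r^2$ times the jump of $n_j$ across $e$.

Since $|n|$ is an indicator,

$$\|d_jn\|_1\le2\|n-n_{j+1}\|^2\quad(j<j_0),\qquad\|\mu_j\|_1\le r^{-1}\|n(\cdot+re_x)-n\|^2 .$$

The top coefficient equals $\|\mu_{j_0}\|_1/2$. Equations (9) and (24) now give

$$\sum_Qa_Q+\sum_j\|\mu_j\|_1\lesssim E .\tag{26}$$

The definition of block averages gives $\mu_{j+1}=\mu_j\Gamma$, with a stochastic matrix $\Gamma$. An edge contained in an edge of the next level passes to it with weight $1$. Any other edge passes to the two sides of its parent block with weights $1/2$.

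Thus $\|\mu_j\|_1$ is nonincreasing in $j$, and (26) gives $\|\mu_j\|_1\lesssim E/(j+1)$. The jump of $a_Q$ across $e$ is at most

$$|\mu_j(e)|+\tfrac14|\mu_{j+1}(\hat e)|,\tag{27}$$

where $\hat e\supset e$ is the edge of the next level, if there is one. Summing along a row gives $a_Q\le\min(4^j,2\|\mu_j\|_1)\lesssim E/\ln(2+E)$. Hence

$$\mathbb EY(n)^2=\sum_Qa_Q^2\lesssim E^2/\ln(2+E).\tag{28}$$

**Reduction to the core.** Let $C_1$ be a large constant. A *run* from $e$ is a sequence, possibly empty, of consecutive blocks immediately to the right of $e$. Let $\eta_e$ be the maximum of $\sum(|\zeta_Q|-C_1)$ over such runs.

Decompose $a_Q$ in each row into its level sets and use (27). This gives

$$\sum_Qa_Q(|\zeta_Q|-C_1)\le\sum_{j,e}|\mu_j(e)|\,\tilde\eta_e,\qquad\tilde\eta_e=\eta_e+\max_{e'\subset e}\eta_{e'} ,$$

where $e'$ belongs to the level below $e$. The last term is absent at level zero.

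Define $\mathcal G$ downward from $\mathcal G=0$ at level $j_0+1$ by

$$\mathcal G(e)=\max\Big(0,\ \tilde\eta_e-C_1+\max_{\Gamma(e,e'')>0}\mathcal G(e'')\Big).$$

Then $\tilde\eta-C_1\le\mathcal G-\Gamma\mathcal G$. Since $|\mu_{j+1}|\le|\mu_j|\Gamma$, the sum over levels telescopes. Together with (26),

$$|Y(n)|\le CE+\sum_{e\in\gamma}\mathcal G(e),\tag{29}$$

where the sum runs over the edges of $\gamma$ parallel to the field.

**Maximizing over shapes.** The quantity $\mathcal G(e)$ is a maximum over upward chains of edges from $e$, with two runs attached to each edge of the chain. Let $k$ be the number of chain edges plus the total length of the runs. Let $\mathcal G_k(e)$ be the positive part of the maximum at fixed $k$, so that $\mathcal G\le\sum_k\mathcal G_k$.

There are at most $C^k$ such structures, with $C$ independent of $C_1$. Each has value $\sum|\zeta_Q|-C_1k$, where the sum has at most $k$ terms and no block occurs more than twice. Therefore

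$$\mathbb P(\mathcal G_k(e)>t)\le e^{-C_2k-t},$$

and $C_2$ can be made as large as we wish by increasing $C_1$.

The variable $\mathcal G_k(e)$ depends only on blocks within distance $4^{k+1}$ of $e$. The $\mathcal G_k(e)$ therefore split into $\lesssim16^k$ sublattices, on each of which they are independent.

We use a lattice animal bound [26]. If independent variables $X_p\ge0$ on $\mathbb Z^2$ satisfy $\mathbb P(X_p>t)\le\vartheta e^{-t}$ with $\vartheta\le1$, then

$$\mathbb E\max_\gamma\sum_{p\in\gamma}X_p\lesssim\ell\sqrt\vartheta ,\tag{30}$$

where $\gamma$ runs over connected sets of size at most $\ell$ through a given point.

For $\ell\le\vartheta^{-1/2}$, this follows by summing over all sites within distance $\ell$. Otherwise, cover $\gamma$ by a connected set of $\lesssim\ell\sqrt\vartheta$ squares of side $\lceil\vartheta^{-1/2}\rceil$. There are at most $e^{C\ell\sqrt\vartheta}$ covers, and each has $\mathbb E\exp(\sum X_p/2)\le e^{C\ell\sqrt\vartheta}$. Jensen's inequality gives (30).

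Now consider the loops through the given point with energy between $E$ and $2E$. Their length is $\lesssim E$. By (29) and (30),

$$\mathbb E\max|Y|\lesssim E+E\sum_k16^ke^{-C_2k/2}\lesssim E .$$

Insert this and (28) into (16), with $t^2=c\ln(2+E)/\Delta$. For small $\Delta$, all these loops have $|W(\theta)-W(0)|\le E/2$, except with probability $2(2+E)^{-c/\Delta}$. Summing over dyadic values of $E$ proves (C).

## IV. Phase Diagram

We translate these results into the variables of Ref. [3]: the reduced induction $b=2\pi\xi_{ab}^2/l^2$, the disorder strength $\delta$, and $\kappa=\lambda_{ab}/\xi_{ab}$. Up to a numerical factor, $\Delta$ is the Larkin estimate of $u_*^2/l^2$. With the single vortex Larkin length $L_\xi^s\simeq\varepsilon\xi_{ab}(\delta/\varepsilon)^{-1/3}$,

$$\Delta\simeq\frac{\xi_{ab}^2}{l^2}\Big(\frac{L^*}{L_\xi^s}\Big)^3=\frac\delta\varepsilon\Big(\frac{2\pi}b\Big)^{1/2},\qquad\Lambda=\frac\kappa\varepsilon\Big(\frac b{2\pi}\Big)^{1/2}.\tag{31}$$

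The pinning harmonics extend to $|G|\sim l/\xi_{ab}$, so our constants depend on $b$. We therefore keep $b$ fixed and let $\kappa/\varepsilon$ grow.

At low temperature, criterion (1) places the instability at

$$\delta/\varepsilon\simeq c_L^{24/5}(b/2\pi)^{-9/10},$$

independently of $\kappa$ [3,5]. Statement (C) confirms that the threshold for glide loops stays bounded away from zero as $\kappa\to\infty$. At $\lambda=\infty$ it covers loops of all sizes. So, at weak disorder, single glide loops do not produce the proliferation anticipated in Ref. [4].

For rings of size up to $\lambda_c$, statements (A) and (B) give instead

$$\Big(\frac\delta\varepsilon\Big)_{\rm ring}\asymp\Big[\ln\frac\kappa\varepsilon\Big]^{-3/2}\qquad(T=0,\ b\text{ fixed}).\tag{32}$$

This threshold lies arbitrarily deep inside the region allowed by (1). Indeed, take $\Lambda=R_e$ and let $\Delta\to0$. By (18), $u_*/l\to0$ and $R_l/\lambda_c\to\infty$, so both forms of (1) eventually hold for any fixed $c_L$. Yet by (B), with probability tending to one, a prescribed square of side $\lambda_c$ is enclosed by a ring of negative energy. These rings occur at typical locations, unlike the small defects that rare regions produce at any disorder strength.

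Our constants are not computed, and $\ln\Lambda$ is only about $4$ for YBCO at a few tesla. Equation (32) is therefore an asymptotic law and does not give a numerical shift of the transition in that material.

## V. Conclusion

In the model (3), (10), a small Larkin value of the Lindemann ratio protects the dense FL lattice against glide loops of arbitrary shape up to size $\lambda_c$, uniformly in $\lambda_c$. No fixed Lindemann number protects it against ring exchanges. Their threshold is given, up to constants, by (2). Above it, rings of size $l\exp(C_0\Delta^{-2/3})$ lower the energy and entangle the FLs.

Like the loop arguments of Refs. [4,8], these results concern one defect in an otherwise defect-free, fully relaxed pinned lattice. They do not determine the state with many interacting defects, nor do they cover glide loops larger than a finite $\lambda_c$. Rings carry no net Burgers vector, so Bragg peaks may survive their appearance. Whether (32) marks a phase transition or a crossover remains open.
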